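\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\z}{\mathbb{Z}}
\renewcommand{\r}{\mathbb{R}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title[Extremal triple-graphs]{Extremal triple-graphs and uniqueness for generalised Markov numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O.~Karpenkov and M.~van Son attached a tree of quadratic forms to a pair of integer sequences. They gave sufficient conditions for all these forms to attain their Markov minima at $(1,0)$, one of which is that every sequence of the tree is evenly palindromic. We remove this hypothesis and obtain a necessary and sufficient condition on the two initial sequences. Further we recover the forms explicitly from the triples of generalised Markov numbers. Finally we prove that such a tree either consists of classical Markov triples or represents each element of the Markov spectrum at most twice. The bound is sharp. In the non-classical trees generated by $(a,a)$ and $(b,b)$ no element is represented twice.
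\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine exactly which pairs of sequences give rise to a generalised Markov theory in the sense of~\cite{KvS}, and we study the uniqueness problem for the resulting elements of the Markov spectrum.

\vspace{2mm}
\noindent{\bf Markov minima and trees of forms.}
For an indefinite binary quadratic form $f$ of discriminant $\Delta$, the {\it Markov minimum} $m(f)$ is the infimum of $|f|$ on $\z^2\setminus\{0\}$. The numbers $\sqrt{\Delta}/m(f)$ constitute the {\it Markov spectrum}. A.~Markov~\cite{Markov} described its part below $3$ by means of the equation
\begin{equation}\label{markov}
x^2+y^2+z^2=3xyz.
\end{equation}
The corresponding forms are arranged in a tree, and the periods of their continued fractions are obtained from $(1,1)$ and $(2,2)$ by repeated concatenation. The conjecture of G.~Frobenius~\cite{Frobenius} says that different forms of this tree give different elements of the spectrum.

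O.~Karpenkov and M.~van Son~\cite{KvS} replaced $(1,1)$ and $(2,2)$ by two sequences $\mu$ and $\nu$. This produces a tree of triples of sequences, the {\it triple-graph} $\G_\oplus(\mu,\nu)$. The values of the associated forms at $(1,0)$ are the {\it generalised Markov numbers}. They describe elements of the spectrum when the sequences are {\it extremal}, that is, when the Markov minima are attained at $(1,0)$.

\vspace{2mm}
\noindent{\bf Some history and background.}
The main theorem of~\cite{KvS} (Theorem~6.20 together with Corollary~7.11; we use the numbering of the arXiv version) establishes extremality, and with it the extended Markov theory, under the following assumptions. The sequences $\mu,\nu$ are not powers of shorter even sequences and satisfy two order conditions, their forms take the least positive value at $(1,0)$, and {\it each of the infinitely many} sequences of the graph is evenly palindromic. The last assumption is what controls the negative values of the forms. For pairs such as $(a,a),(b,b)$ it was verified by M.~van Son~\cite{vS1}. Problems~1--3 of~\cite{KvS} ask for which pairs these assumptions hold, and whether a triple of numbers determines its place in the tree.

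A generalised Markov number may occur twice in one tree. The first examples were given in~\cite{KvS}, and M.~van Son~\cite{vS2} found infinitely many trees with generators $(a,a),(b,b)$ in which this happens. More recently O.~Karpenkov and Y.~Ma~\cite{KM} considered Markov numbers of matrix semigroups, and raised the question of when the minimum of the form of a matrix is attained at a basis vector. Y.~Gyoda~\cite{Gyoda} computed the Markov minima for other families of forms, which come from generalised cluster algebras. Generalisations of~\eqref{markov} based on continuants were studied by S.~Perrine~\cite{Perrine}, and trees of traces by C.~O'Sullivan~\cite{OS}, among others.

\vspace{2mm}
\noindent{\bf Main results of this paper.}
\begin{itemize}
\item All sequences of $\G_\oplus(\mu,\nu)$ are extremal if and only if $\mu$ and $\nu$ are extremal and satisfy the two order conditions (Theorem~\ref{main}). No symmetry is required.

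\item The palindromic assumption of~\cite{KvS} need only be checked for $\mu$, $\nu$, and $\mu\nu$ (Corollary~\ref{palin}). This answers Problem~1 for Markov triple-graphs.

\item No triple of numbers is ever repeated, which answers Problems~2 and~3. In the extremal case the forms are given by explicit formulae in terms of the triples (Theorem~\ref{triples}).

\item Unless all the triples satisfy~\eqref{markov}, each element of the spectrum is represented at most twice, and for the generators $(a,a),(b,b)$ at most once (Theorem~\ref{uniq}).
\end{itemize}
The excluded case of the last item belongs to the Frobenius conjecture, about which we prove nothing new.

The idea of passing the minimum from two sequences to their concatenation is taken from~\cite[Theorem~7.8]{KvS}. The use of trace identities goes back to H.~Cohn~\cite{Cohn}, and that of the matrix $AB-BA$ to T.~J{\o}rgensen~\cite{Jorgensen}. The new point in the proof of Theorem~\ref{main} is that a single increasing function controls both the positive and the negative values of the form of a concatenation.

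\vspace{2mm}
\noindent{\bf Organisation of the paper.}
In Section~\ref{S2} we fix notation and introduce an invariant matrix of a triple-graph. In Section~\ref{S3} we state the results and give examples. All of them are proved in Section~\ref{S4}.

\section{Sequences, matrices, and forms}\label{S2}

In Subsection~\ref{S21} we recall the dictionary between sequences, matrices, and forms. Triple-graphs are discussed in Subsection~\ref{S22}.

\subsection{Reduced matrices and associated forms}\label{S21}

By a {\it sequence} we mean a non-empty finite sequence of positive integers of even length. We write $\alpha\beta$ for concatenation, $\overline\alpha$ for the reversed sequence, and $\langle\alpha\rangle$ for the infinite sequence with period $\alpha$. Square brackets denote continued fractions. Put $e=(1,0)$.

For a real $2\times2$ matrix $X$ let $f_X(u)=\det(u,Xu)$. This quadratic form depends linearly on $X$, and $f_X(e)$ is the lower left entry of $X$. For $X,G\in\SL(2,\r)$ we have
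\begin{equation}\label{conj}
f_{X^{-1}}=-f_X,\qquad f_{GXG^{-1}}(Gu)=f_X(u).
\end{equation}

\begin{definition}
For a sequence $\alpha=(c_1,\ldots,c_n)$ set
$$
M_\alpha=\prod_{i=1}^n\begin{pmatrix}0&1\\1&c_i\end{pmatrix}
=\begin{pmatrix}a_\alpha&b_\alpha\\ m_\alpha&d_\alpha\end{pmatrix},
\qquad f_\alpha=f_{M_\alpha},\qquad t_\alpha=\tr M_\alpha .
$$
The sequence is {\it extremal} if $m(f_\alpha)=f_\alpha(e)=m_\alpha$.
\end{definition}

In~\cite{KvS} the number $m_\alpha$ is denoted by $\breve K(\alpha)$. Let $\Lambda_\alpha>1$ be the larger eigenvalue of $M_\alpha$, and let
$$
\begin{gathered}
p_\alpha=a_\alpha/m_\alpha=[0;c_1:\ldots:c_{n-1}]\le1,\\
q_\alpha=d_\alpha/m_\alpha=[c_n;c_{n-1}:\ldots:c_1]>1,\qquad
\tau_\alpha=p_\alpha+q_\alpha=t_\alpha/m_\alpha .
\end{gathered}
$$
We use the coordinate $u_1/u_2$ on the projective line of directions. The roots of $f_\alpha$ are the irrational numbers
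$$
\alpha^+=[0;\langle\alpha\rangle]=p_\alpha-\frac1{m_\alpha\Lambda_\alpha},\qquad
\alpha^-=-[\langle\overline\alpha\rangle]=-q_\alpha+\frac1{m_\alpha\Lambda_\alpha}.
$$
The form is negative on $(\alpha^-,\alpha^+)$ and positive on the complementary open arc. The matrix $M_\alpha$ preserves each of the two arcs and moves its points from $\alpha^-$ towards $\alpha^+$. Put
\begin{equation}\label{W}
W(\alpha)=\frac{\sqrt{t_\alpha^2-4}}{m_\alpha}=\alpha^+-\alpha^-=\tau_\alpha-\frac2{m_\alpha\Lambda_\alpha}.
\end{equation}
For an extremal $\alpha$ this is the element of the Markov spectrum represented by $f_\alpha$.

We use the following classical facts, see~\cite{Aigner,CF} and~\cite[Chapter~7]{Karpenkov}.
\begin{itemize}
\item[(F1)] $m(f_\alpha)$ is the minimum of $m_{\alpha'}$ over all cyclic shifts $\alpha'$ of $\alpha$.
\item[(F2)] The least element of the Markov spectrum is $\sqrt5$. For each $\varepsilon>0$ the spectrum has finitely many elements below $3-\varepsilon$.
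\item[(F3)] The positive integer solutions of $X^2+Y^2+Z^2=XYZ$ are three times those of~\eqref{markov}. The entries of the latter are pairwise coprime.
\item[(F4)] $M_\alpha$ and $M_\beta$ are conjugate in $\SL(2,\z)$ if and only if $\beta$ is a cyclic shift of $\alpha$ by an even number of places.
\end{itemize}

A sequence $\alpha$ is {\it evenly palindromic} if $\overline\alpha$ is an even cyclic shift of $\alpha$. The matrix $M_{\overline\alpha}=M_\alpha^T$ is conjugate to $M_\alpha^{-1}$ in $\SL(2,\z)$. So by (F4), $\alpha$ is evenly palindromic if and only if $M_\alpha$ is conjugate to its inverse in $\SL(2,\z)$.

\subsection{Triple-graphs and their invariant matrices}\label{S22}

\begin{definition}
The {\it triple-graph} $\G_\oplus(\mu,\nu)$ is the binary tree with root $(\mu,\mu\nu,\nu)$, in which $(\alpha,\alpha\beta,\beta)$ has the left child $(\alpha,\alpha^2\beta,\alpha\beta)$ and the right child $(\alpha\beta,\alpha\beta^2,\beta)$. It is {\it extremal} if all its sequences are extremal. Replacing each sequence $\delta$ by $m_\delta$ we get the tree $T_{\mu,\nu}$.
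\end{definition}

We always assume that $\mu\nu\ne\nu\mu$, since otherwise all the forms are proportional. Equivalently, $\mu^+\neq\nu^+$ and $\mu^-\ne\nu^-$. For a triple $(\alpha,\alpha\beta,\beta)$ we keep the notation
$$
\begin{gathered}
\gamma=\alpha\beta,\qquad (x,z,y)=(m_\alpha,m_\gamma,m_\beta),\\
A=M_\alpha,\qquad B=M_\beta,\qquad C=AB-BA.
\end{gathered}
$$
Note that
\begin{equation}\label{z}
z=xa_\beta+d_\alpha y=xy(p_\beta+q_\alpha)>\max(x,y).
\end{equation}

\begin{lemma}\label{N}
We have $ACA=BCB=C$. The matrix
$$
N=ACB=I-AB^{-1}A^{-1}B
$$
is the same for all triples of the graph. It satisfies $\tr N=\det N=\det C$, and $\tr(M_\delta^{-1}N)=0$ for every sequence $\delta$ of the graph.
\end{lemma}

\begin{proof}
The matrices $C$, $AC$, $BC$ have zero trace, so their adjugates are their negatives. Hence $AC=CA^{-1}$ and $BC=CB^{-1}$. Passing to a child replaces $C$ by $AC$ or by $CB$, and therefore preserves $ACB$. Since $A^{-1}=t_\alpha I-A$, we have $C=BA^{-1}-A^{-1}B$, and $N=AB^{-1}C$ has the stated form. Further, $\det(I-K)=\tr(I-K)$ whenever $\det K=1$. Finally $A^{-1}N=CB$ and $NB^{-1}=AC$ have zero trace, and every $\delta$ is an outer element of some triple.
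\end{proof}

We write
$$
N=\begin{pmatrix}n_{11}&n_{12}\\ k&n_{22}\end{pmatrix},\qquad D=\det N .
$$

\section{Markov theory for extremal triple-graphs}\label{S3}

We state the criterion for extremality in Subsection~\ref{S31}. Subsection~\ref{S32} concerns the triples of numbers, and Subsection~\ref{S33} the elements of the spectrum.

\subsection{A criterion for extremality}\label{S31}

\begin{definition}
A pair $(\mu,\nu)$ is {\it ordered} if $[\langle\mu\rangle]<[\langle\nu\rangle]$ and $[\langle\overline\mu\rangle]<[\langle\overline\nu\rangle]$. In other words,
$$
\nu^-<\mu^-<\nu^+<\mu^+ .
$$
\end{definition}

These are the two order conditions of~\cite{KvS}.

\begin{theorem}\label{main}
The triple-graph $\G_\oplus(\mu,\nu)$ is extremal if and only if $\mu$ and $\nu$ are extremal and the pair $(\mu,\nu)$ is ordered. In this case, for every middle element $\gamma$ the integer solutions of $f_\gamma(u)=m_\gamma$ are the vectors $\pm M_\gamma^je$, $j\in\z$.
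\end{theorem}

Theorem~6.20 of~\cite{KvS} is deduced from extremality, so it holds for all such pairs. For any other pair the number $W(\delta)$ is not the element of the spectrum represented by $f_\delta$, for some $\delta$ in the graph.

\begin{example}
By (F1) and Theorem~\ref{main}, the graph $\G_\oplus\big((a,b),(c,d)\big)$ is extremal if and only if $a\le b$, $c\le d$, $a<c$, and $b<d$. The palindromic assumption holds only when $a=b$ and $c=d$.
\end{example}

\begin{corollary}\label{palin}
For an extremal triple-graph the following are equivalent:
\begin{itemize}
\item[(i)] $\mu\nu$ is evenly palindromic;
\item[(ii)] $N/\sqrt D$ is an integer matrix;
\item[(iii)] all sequences of the graph are evenly palindromic.
\end{itemize}
\end{corollary}

\begin{remark}
In~\cite{KvS} a graph that satisfies all the assumptions listed in the introduction is called {\it Markov}. It is {\it almost Markov} if the palindromic assumption is omitted. For an evenly palindromic $\delta$ the forms $f_\delta$ and $-f_\delta$ are equivalent by~\eqref{conj}. So an almost Markov graph with evenly palindromic $\mu,\nu$ is extremal by Theorem~\ref{main}. Therefore {\it an almost Markov graph is Markov if and only if $\mu$, $\nu$, and $\mu\nu$ are evenly palindromic}.
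\end{remark}

\subsection{Reconstruction from triples of numbers}\label{S32}

\begin{theorem}\label{triples}
{\rm(i)} For arbitrary $\mu,\nu$, distinct vertices of $T_{\mu,\nu}$ carry distinct triples $(x,z,y)$. At every vertex other than the root we have $x\ne y$, and
$$
t_\alpha=\lceil z/y\rceil\ \text{ if } x<y,\qquad t_\beta=\lceil z/x\rceil\ \text{ if } x>y .
$$

{\rm(ii)} Let the graph be extremal. Then for every triple there are rational numbers $\rho,\sigma\ge1$ such that
\begin{equation}\label{traces}
\begin{aligned}
\tau_\alpha\, xyz&=z^2+\rho x^2+y^2,\\
\tau_\beta\, xyz&=z^2+x^2+\sigma y^2,\\
\tau_\gamma\, xyz&=z^2+\rho x^2+\sigma y^2,
\end{aligned}
\end{equation}
and
\begin{equation}\label{rs}
\rho\sigma=1+\frac{kz}{xy}.
\end{equation}
In particular $k\ge0$. We have $k=0$ if and only if all triples of $T_{\mu,\nu}$ satisfy~\eqref{markov}.

{\rm(iii)} In an extremal graph with $k>0$ we have $a_\gamma=z(n_{11}-1-\rho)/k-y/x$. If $k=0$, then $a_\gamma$ is the least positive solution of $xa_\gamma\equiv-y\pmod z$.
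\end{theorem}

\begin{remark}
Given a triple of numbers below the root of an extremal graph, item~(i) provides one of the traces. Then~\eqref{traces} and~\eqref{rs} give $\rho$, $\sigma$, and the other two traces. The children of the triple are $(x,t_\alpha z-y,z)$ and $(z,t_\beta z-x,y)$. With $t=t_\gamma$ and $a=a_\gamma$ we obtain
$$
f_\gamma=zu_1^2+(t-2a)u_1u_2-\frac{a(t-a)-1}{z}u_2^2,\qquad W(\gamma)=\frac{\sqrt{t^2-4}}{z}.
$$
The sequence $\gamma$ is the odd continued fraction of $z/a$ followed by the last element of $\nu$. These are the Maps $S$, $Y$, and $Q$, whose existence and form were left open in~\cite[Remark~6.21]{KvS}.
\end{remark}

\subsection{Uniqueness in the Markov spectrum}\label{S33}

\begin{theorem}\label{uniq}
{\rm(i)} Let $\G_\oplus(\mu,\nu)$ be extremal, and suppose that not all triples of $T_{\mu,\nu}$ satisfy~\eqref{markov}. Then $W$ takes each value at most twice on the sequences of the graph.

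{\rm(ii)} Let $1\le a<b$ and $(a,b)\ne(1,2)$. Then $W$ is injective on the sequences of $\G_\oplus\big((a,a),(b,b)\big)$.
\end{theorem}

For $(a,b)=(1,2)$ the statement of item~(ii) is the Frobenius conjecture. The next example shows that item~(i) is sharp, even if forms are counted up to equivalence.

\begin{example}
The sequences $\mu=(1,2,1,3)$ and $\nu=(4,4)$ are extremal and ordered, and $k=240$. We have $m_\mu=m_\nu=4$ and $t_\mu=t_\nu=18$. Both $m$ and $t$ are linear in the matrices, and
$$
A^2B=t_\alpha AB-B,\qquad AB^2=t_\beta AB-A.
$$
By induction, mirror vertices of the tree have the same $m$ and $t$. Thus every value of $W$ other than $W(\mu\nu)$ is taken twice. For instance, $\mu^2\nu$ and $\mu\nu^2$ both have $m=1148$ and $t=5706$. Their minimal periods have lengths $10$ and $8$, so their forms are not equivalent, even up to sign.
\end{example}

\begin{example}
For $\mu=(4,4)$, $\nu=(11,11)$, the sequences $\mu\nu^4$ and $\mu^6\nu$ have the same Markov minimum $355318099$, see~\cite[Example~6.27]{KvS}. It is stated there that the normalised minima agree as well, but
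$$
W(\mu\nu^4)=11.3257\ldots,\qquad W(\mu^6\nu)=11.3250\ldots .
$$
By Theorem~\ref{uniq}(ii), none of the coincidences of numbers found in~\cite{KvS,vS2} is a coincidence in the spectrum.
\end{example}

\section{Auxiliary statements and proofs}\label{S4}

We prove Theorem~\ref{main} and Corollary~\ref{palin} in Subsection~\ref{S41}, Theorem~\ref{triples} in Subsection~\ref{S42}, and Theorem~\ref{uniq} in Subsection~\ref{S43}.

\subsection{The Markov minimum of a concatenation}\label{S41}

Let $u\in\r^2$, $r=f_A(u)$, and $s=f_B(u)$. Then
\begin{equation}\label{vieta}
\begin{aligned}
f_{AB}(u)+f_{BA}(u)&=t_\beta r+t_\alpha s,\\
f_{AB}(u)\,f_{BA}(u)&=r^2+s^2+t_\gamma rs .
\end{aligned}
\end{equation}
Indeed, by~\eqref{conj} we may assume that $u=e$,
$A=\left(\begin{smallmatrix}a&b\\ r&d\end{smallmatrix}\right)$, and
$B=\left(\begin{smallmatrix}a'&b'\\ s&d'\end{smallmatrix}\right)$ with real entries. The two values are $ra'+ds$ and $sa+d'r$. It remains to use $t_\gamma=aa'+dd'+bs+b'r$, $br=ad-1$, and $b's=a'd'-1$.

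It follows that $f_C(u)^2=R(r,s)$, where
$$
R(r,s)=(t_\beta^2-4)r^2+2(t_\alpha t_\beta-2t_\gamma)rs+(t_\alpha^2-4)s^2 .
$$

\begin{lemma}\label{Phi}
Let $(\alpha,\beta)$ be ordered. Then $D>0$, the form $f_C$ is negative definite, and $R$ is positive definite. Put
$$
\Phi(r,s)=\tfrac12\Big(t_\beta r+t_\alpha s-\sqrt{R(r,s)}\Big).
$$
\begin{itemize}
\item[(i)] $\Phi$ is strictly increasing in each variable.
\item[(ii)] $f_{AB}=\Phi(f_A,f_B)$ and $-f_{BA}=\Phi(-f_A,-f_B)$ on $\r^2$.
\item[(iii)] The values $f_A(u)$ and $f_B(u)$ determine $u$ up to sign.
\item[(iv)] $\beta^\pm<\delta^\pm<\alpha^\pm$ for $\delta=\alpha\beta$ and for $\delta=\beta\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
A direct computation shows that $-\det C$ is the resultant of $f_A$ and $f_B$. Hence
$$
\begin{aligned}
D&=-x^2y^2(\alpha^+-\beta^+)(\alpha^+-\beta^-)(\alpha^--\beta^+)(\alpha^--\beta^-)>0,\\
f_C(e)&=xy(\beta^++\beta^--\alpha^+-\alpha^-)<0 .
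\end{aligned}
$$
The discriminant of $f_C$ is $-4D$, so $f_C$ is negative definite. By Lemma~\ref{N} and the Fricke identity,
$$
D=2-\tr(AB^{-1}A^{-1}B)=4+t_\alpha t_\beta t_\gamma-t_\alpha^2-t_\beta^2-t_\gamma^2 .
$$
So $R$ has determinant $4D$ and is positive definite.

(i) The function $\sqrt R$ is a norm, with $\sqrt{R(1,0)}<t_\beta$ and $\sqrt{R(0,1)}<t_\alpha$. The claim follows from the triangle inequality.

(ii) This follows from~\eqref{vieta} and $f_{AB}-f_{BA}=f_C=-\sqrt{R(f_A,f_B)}$.

(iii) The two values determine $f_C(u)$. The roots of $f_A$ and $f_B$ interlace, so every non-trivial linear combination of these forms is indefinite. Hence $f_A,f_B,f_C$ is a basis of the space of quadratic forms, and $u_1^2,u_1u_2,u_2^2$ are determined.

(iv) In the directions $\alpha^+$ and $\beta^-$ one of $f_A,f_B$ vanishes and the other is positive. There $f_{BA}>f_{AB}>0$ by (i) and (ii). Likewise $f_{AB}<f_{BA}<0$ in the directions $\alpha^-$ and $\beta^+$. This locates the roots.
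\end{proof}

Let $U_+$ be the open arc from $\beta^-$ through $\infty$ to $\alpha^+$, and let $U_-=(\alpha^-,\beta^+)$. Both $f_A$ and $f_B$ are positive on $U_+$ and negative on $U_-$.

\begin{lemma}\label{domain}
Let $(\alpha,\beta)$ be ordered and $v\in\z^2$. If $f_{AB}(v)>0$, then the direction of $(AB)^jv$ lies in $U_+$ for some $j\in\z$. If $f_{BA}(v)<0$, then the direction of $(BA)^jv$ lies in $U_-$ for some $j\in\z$.
\end{lemma}

\begin{proof}
The point $\beta^-$ lies in the positive arcs of $f_A$ and $f_{AB}$. Its image $AB\beta^-=A\beta^-$ lies between $\beta^-$ and $\alpha^+$ on the positive arc of $f_A$, that is, in $U_+$. The part of $U_+$ between $\beta^-$ and $AB\beta^-$ is therefore a fundamental domain for the powers of $AB$ on the positive arc of $f_{AB}$. Its endpoints are irrational, which gives the first claim. For the second, use the interval between $\alpha^-$ and $BA\alpha^-=B\alpha^-\in U_-$.
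\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
{\it Sufficiency.} Let $(\alpha,\beta)$ be an ordered pair of extremal sequences, and let $v\in\z^2\setminus\{0\}$. If $f_{AB}(v)>0$, take $u=(AB)^jv$ with direction in $U_+$. If $f_{AB}(v)<0$, note that $f_{AB}(v)=f_{BA}(A^{-1}v)$ and take $u=(BA)^jA^{-1}v$ with direction in $U_-$. In both cases Lemma~\ref{Phi} gives
\begin{equation}\label{key}
|f_{AB}(v)|=\Phi\big(|f_A(u)|,|f_B(u)|\big)\ge\Phi(x,y)=f_{AB}(e).
\end{equation}
So $\alpha\beta$ is extremal. Equality holds only if $|f_A(u)|=x$ and $|f_B(u)|=y$. In the first case this means $u=\pm e$, by Lemma~\ref{Phi}(iii). The pairs $(\alpha,\alpha\beta)$ and $(\alpha\beta,\beta)$ are ordered by Lemma~\ref{Phi}(iv), and we conclude by induction along the tree.

{\it Necessity.} Let the graph be extremal. It contains $\mu$, $\nu$, and $\mu^{2j}\nu$. The matrices of $\mu^{2j}\nu$ and $\mu^j\nu\mu^j$ are conjugate in $\SL(2,\z)$. So they have equal traces, and $m_{\mu^j\nu\mu^j}$ is a value of $f_{\mu^{2j}\nu}$. By extremality, $W(\mu^{2j}\nu)\ge W(\mu^j\nu\mu^j)$. Letting $j\to\infty$ in~\eqref{W} we get
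$$
\mu^+-M_\nu^{-1}\mu^-\ge\mu^+-\mu^- .
$$
The map $M_\nu^{-1}$ moves every negative number towards $\nu^-$, so $\nu^-\le\mu^-$. In the same way $W(\mu\nu^{2j})\ge W(\nu^j\mu\nu^j)$ gives $M_\mu\nu^+\ge\nu^+$, and hence $\nu^+\le\mu^+$. Both inequalities are strict since $\mu\nu\ne\nu\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{palin}]
For any triple, the matrix
$$
C_0=C/\sqrt D=A^{-1}NB^{-1}/\sqrt D\in\SL(2,\r)
$$
conjugates $A$ and $B$ to their inverses, by Lemma~\ref{N}. So (ii) implies (iii), and (iii) contains (i).

Assume (i) and consider the root. There is $G\in\SL(2,\z)$ with $G(AB)G^{-1}=(BA)^{-1}$. Then $f_{BA}(Ge)=-z$ by~\eqref{conj}. Multiplying $G$ on the left by a power of $BA$, we may assume that the direction of $Ge$ lies in $U_-$. The case of equality in~\eqref{key} gives $f_A(Ge)=-x$ and $f_B(Ge)=-y$. The vector $C_0e$ has the same two values by~\eqref{conj}, so $Ge=\pm C_0e$. Now $C_0$ also conjugates $AB$ to $(BA)^{-1}$. Hence $C_0^{-1}G$ commutes with $AB$ and acts as $\pm I$ on the basis $e,ABe$. Thus $C_0=\pm G$, and (ii) follows.
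\end{proof}

\subsection{Relations for generalised Markov triples}\label{S42}

For a sequence $\delta$ of the graph put
$$
P_\delta=n_{11}-kp_\delta,\qquad Q_\delta=n_{22}-kq_\delta .
$$
The relations $\tr N=D$ and $\tr(M_\delta^{-1}N)=0$ give respectively
\begin{equation}\label{PQ}
P_\delta+Q_\delta=D-k\tau_\delta,\qquad P_\delta Q_\delta=D+k^2/m_\delta^2 .
\end{equation}
For the second identity, expand $(m_\delta n_{11}-ka_\delta)(m_\delta n_{22}-kd_\delta)$ and substitute $d_\delta n_{11}+a_\delta n_{22}=b_\delta k+m_\delta n_{12}$.

\begin{lemma}\label{rho}
For a triple of an extremal graph set
$$
\rho=-f_A(Be)/x,\qquad \sigma=-f_B(A^{-1}e)/y .
$$
Then~\eqref{traces} and~\eqref{rs} hold, $P_\alpha=1+\rho$, $Q_\beta=1+\sigma$, and $\rho,\sigma\ge1$.
\end{lemma}

\begin{proof}
We have $Be=(a_\beta,y)$ and $A^{-1}e=(d_\alpha,-x)$. So by~\eqref{z},
$$
\begin{aligned}
xf_A(Be)&=(xa_\beta+d_\alpha y)(xa_\beta-a_\alpha y)+y^2=z(z-t_\alpha y)+y^2,\\
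yf_B(A^{-1}e)&=(xa_\beta+d_\alpha y)(yd_\alpha-d_\beta x)+x^2=z(z-t_\beta x)+x^2 .
\end{aligned}
$$
These are the first two equations of~\eqref{traces}. The third follows from them and from~\eqref{vieta} at $u=e$.

Consider the vectors $v_1=A^{-1}e$, $v_2=Be$, $v_3=BA^{-1}e$, $v_4=A^{-1}Be$, and let $[ij]=\det(v_i,v_j)$. Then
$$
\begin{gathered}
{}[12]=z,\qquad [13]=-\sigma y,\qquad [14]=y,\\
{}[34]=-k,\qquad [24]=\rho x,\qquad [23]=-x .
\end{gathered}
$$
The Pl\"ucker relation $[12][34]-[13][24]+[14][23]=0$ is~\eqref{rs}. Next, using $N=I-AB^{-1}A^{-1}B$ and $\adj N=I-B^{-1}ABA^{-1}$ we get
$$
\begin{aligned}
xP_\alpha&=\det(Ne,Ae)=x-f_A(Be),\\
yQ_\beta&=\det\big(B^{-1}e,(\adj N)e\big)=y-f_B(A^{-1}e).
\end{aligned}
$$

Extremality of $\alpha$ and $\beta$ gives $|\rho|,|\sigma|\ge1$, and it remains to find the signs. Since $f_C(e)<0$, Equations~\eqref{vieta} and~\eqref{traces} give
$$
(1+\rho)x^2+(1+\sigma)y^2=z\big(f_{BA}(e)-z\big)>0 .
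$$
So $\rho$ and $\sigma$ are not both negative. If exactly one of them is negative, then $k<0$ by~\eqref{rs}. In that case~\eqref{PQ} shows that all $P_\delta$ and $Q_\delta$ are positive, whereas $P_\alpha\le0$ or $Q_\beta\le0$. This is a contradiction.
\end{proof}

The lower left entries of $A^{-1}M_\gamma=B$ and $M_\gamma B^{-1}=A$ give the left column of the following formulae. The right column then follows from~\eqref{traces}.
\begin{equation}\label{diff}
\begin{aligned}
p_\alpha-p_\gamma&=\frac{y}{xz},\qquad& p_\gamma-p_\beta&=\frac{\rho x}{yz},\\
q_\beta-q_\gamma&=\frac{x}{yz},& q_\gamma-q_\alpha&=\frac{\sigma y}{xz}.
\end{aligned}
\end{equation}

\begin{lemma}\label{mono}
In an extremal graph $\tau_\gamma\ge\max(\tau_\alpha,\tau_\beta)$ and $W(\gamma)>\max(W(\alpha),W(\beta))$. The supremum of $W$ over the descendants of any triple is at least $3$.
\end{lemma}

\begin{proof}
The first inequality follows from~\eqref{traces}. The second follows from it, from $W(\delta)^2=\tau_\delta^2-4/m_\delta^2$, and from~\eqref{z}. So the middle elements along a descending path give a strictly increasing sequence in the Markov spectrum, and we apply (F2).
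\end{proof}

\begin{proof}[Proof of Theorem~\ref{triples}]
(i) For a left child we have $\beta=\alpha\beta'$. Then $x<y$, and $A^2=t_\alpha A-I$ gives $z=t_\alpha y-m_{\beta'}$ with $0<m_{\beta'}<y$. So $t_\alpha=\lceil z/y\rceil$, and the parent carries $(x,y,t_\alpha y-z)$. Similarly, for a right child $x>y$, $t_\beta=\lceil z/x\rceil$, and the parent carries $(t_\beta x-z,x,y)$. Thus the numbers at a vertex determine the numbers at its parent and the side on which it lies. The root has a smaller middle number than any other vertex, and the claim follows by induction on $z$.

(ii) By Lemma~\ref{rho} only the last assertion needs proof. If $k=0$, then $\rho=\sigma=1$ everywhere. So $\tau_\delta=\tau$ is constant on the graph, and $x^2+y^2+z^2=\tau xyz$. By (F3) applied to the traces $(\tau x,\tau z,\tau y)$, the number $3/\tau$ is an integer. On the other hand $\tau\ge\sup W\ge3$, so $\tau=3$.

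Conversely, let all the triples satisfy~\eqref{markov}. The left child of $(x,z,y)$ shows that $y$ and $t_\alpha z-y>y$ are the two roots of one quadratic equation with sum of roots $3xz$. Hence $\tau_\alpha=3$ and $\rho=1$. Similarly $\sigma=1$, and so $k=0$.

(iii) By~\eqref{diff}, $a_\gamma=zp_\alpha-y/x$. For $k>0$ substitute $p_\alpha=(n_{11}-1-\rho)/k$. For $k=0$ use $0<a_\gamma\le z$ and $\gcd(x,z)=1$.
\end{proof}

\subsection{Multiplicities in the spectrum}\label{S43}

In this subsection the graph is extremal and $k>0$. We say that $\delta$ is {\it to the left} of $\delta'$ if $\delta^+>\delta'^+$. By Lemma~\ref{Phi}(iv) and induction, this is a linear order on the sequences of the graph, and $\delta^-$ defines the same order. The sequences strictly between $\alpha$ and $\beta$ are $\gamma$ and the middle elements of the descendants of $(\alpha,\gamma,\beta)$.

All $P_\delta$ and $Q_\delta$ are positive, by Lemma~\ref{rho} and~\eqref{PQ}. Put $h_\delta=k/(m_\delta\Lambda_\delta)$ and
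$$
P^*_\delta=P_\delta+h_\delta=n_{11}-k\delta^+,\qquad
Q^*_\delta=Q_\delta+h_\delta=n_{22}+k\delta^- .
$$
From left to right $P^*$ increases and $Q^*$ decreases. From~\eqref{PQ} and $t_\delta=\Lambda_\delta+\Lambda_\delta^{-1}$ we obtain
\begin{equation}\label{star}
kW(\delta)=D-P^*_\delta-Q^*_\delta,\qquad P^*_\delta Q^*_\delta=D(1+h_\delta).
\end{equation}
In particular,
\begin{equation}\label{upper}
kW(\delta)<D-s-D/s\qquad\text{for } s=P_\delta^* \text{ and for } s=Q_\delta^* .
\end{equation}

\begin{definition}
A triple is {\it of right type} if $P_\gamma\ge Q_\beta(1+y^2/z^2)$. It is {\it of left type} if $Q_\gamma\ge P_\alpha(1+x^2/z^2)$.
\end{definition}

By~\eqref{diff} and~\eqref{rs},
$$
P_\gamma=1+\rho+(\rho\sigma-1)y^2/z^2,\qquad Q_\gamma=1+\sigma+(\rho\sigma-1)x^2/z^2 .
$$
So the two conditions read respectively
\begin{align}
\rho-\sigma+(\rho\sigma-\sigma-2)\,y^2/z^2&\ge0,\label{R}\\
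\sigma-\rho+(\rho\sigma-\rho-2)\,x^2/z^2&\ge0.\label{L}
\end{align}

\begin{proposition}\label{type}
If a triple $(\alpha,\gamma,\beta)$ is of right $($respectively, left$)$ type, then $W(\delta)\neq W(\gamma)$ for all $\delta$ to the right $($respectively, left$)$ of $\gamma$.
\end{proposition}

\begin{proof}
Let the triple be of right type. Lemma~\ref{mono} covers $\delta=\beta$ and all $\delta$ between $\gamma$ and $\beta$. So let $\delta$ be to the right of $\beta$.

We have $P_\beta>P_\gamma>Q_\beta$. Hence $P^*_\beta>Q^*_\beta$, and $P^*_\delta>P^*_\beta>\sqrt D$ by~\eqref{star}. The function $s+D/s$ increases for $s\ge\sqrt D$. So~\eqref{upper} and~\eqref{star} give
$$
kW(\delta)<D-P_\beta^*-\frac D{P_\beta^*}
=kW(\beta)+h_\beta\frac{Q_\beta+h_\beta}{1+h_\beta}\le kW(\beta)+h_\beta(1+\sigma).
$$
By~\eqref{W} this means that
\begin{equation}\label{far}
y\Lambda_\beta\big(W(\delta)-\tau_\beta\big)<\sigma-1 .
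\end{equation}

On the other hand, \eqref{W} and~\eqref{traces} give
$$
y\Lambda_\beta\big(W(\gamma)-\tau_\beta\big)=(\rho-1)\frac{x\Lambda_\beta}{z}-\frac{2y\Lambda_\beta}{z\Lambda_\gamma}.
$$
By~\eqref{traces} we have
$$
\Lambda_\beta+\frac1{\Lambda_\beta}=\frac zx+\frac xz+\frac{\sigma y^2}{xz}.
$$
Since $z>x$, this implies $\Lambda_\beta\ge z/x$. Then $1/\Lambda_\beta\le x/z$, and so $x\Lambda_\beta/z\ge1+\sigma y^2/z^2$. Further, $\Lambda_\beta/y=(\tau_\beta+W(\beta))/2<\Lambda_\gamma/z$ by Lemma~\ref{mono}. Therefore
$$
y\Lambda_\beta\big(W(\gamma)-\tau_\beta\big)\ge(\rho-1)\Big(1+\frac{\sigma y^2}{z^2}\Big)-\frac{2y^2}{z^2}\ge\sigma-1,
$$
where the last inequality is~\eqref{R}. Comparing with~\eqref{far} we get $W(\delta)<W(\gamma)$.

For the left type, interchange $\alpha,x,\rho,p,P$ with $\beta,y,\sigma,q,Q$. All the identities used above are preserved by this interchange.
\end{proof}

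It remains to show that every triple has a type. Here we need the integrality of $k$ and $D$.

\begin{proposition}\label{dich}
Every triple satisfies $\rho\sigma\ge2+\min(\rho,\sigma)$. In particular it is of right type if $\rho\ge\sigma$, and of left type if $\sigma\ge\rho$.
\end{proposition}

\begin{proof}
First we show that $D\ge10$. The two triples with outer elements $\mu,\mu^2\nu$ and $\mu\nu^2,\nu$ have disjoint intervals $[P^*_\alpha,P^*_\beta]$. So one of these intervals does not contain $\sqrt D$, and the minimum of $s+D/s$ on it exceeds $2\sqrt D$. Applying~\eqref{upper} and Lemma~\ref{mono} to the descendants of that triple, we get $3\le3k<D-2\sqrt D$. Hence $D>9$.

Now suppose that $\rho\sigma<2+s$ for some triple, where $s=\min(\rho,\sigma)$. Then $1\le s<2$ and $\max(\rho,\sigma)<1+2/s\le3$. Hence
$$
\rho\sigma<4,\qquad \rho+\sigma<4 .
$$
Put $\zeta=z/(xy)=p_\beta+q_\alpha>1$. By~\eqref{rs} we have $k\zeta<3$. Note that $y\ge2$, since $1/y\le p_\beta<p_\alpha\le1$.

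\vspace{1mm}
\noindent{\it Case 1: $x=1$.} Here $\alpha=(1,c)$ and $q_\alpha=c+1$. As $\zeta<3$, we get $c=1$ and $\zeta>2$. The form $f_\alpha=u_1^2+u_1u_2-u_2^2$ is odd at primitive vectors. So $\rho$ is an odd integer less than $3$, and $\rho=s=1$. But then $\rho\sigma=1+k\zeta>3=2+s$, a contradiction.

\vspace{1mm}
\noindent{\it Case 2: $x\ge2$.} By (F2) and~\eqref{traces},
$$
\sqrt5<\tau_\gamma=\zeta+\frac1\zeta\Big(\frac\rho{y^2}+\frac\sigma{x^2}\Big)<\zeta+\frac1\zeta .
$$
Hence $\zeta>(1+\sqrt5)/2>3/2$, and so $k=1$. We have $D=\tr N=P_\alpha+Q_\beta+k(p_\alpha+q_\beta)$. By~\eqref{diff} and~\eqref{rs} this equals
$$
(1+\rho)(1+\sigma)+\frac k\zeta\Big(\frac{1+\rho}{y^2}+\frac{1+\sigma}{x^2}\Big)<9+\frac23\cdot\frac64=10,
$$
again a contradiction.

\vspace{1mm}
The last assertion follows from~\eqref{R} and~\eqref{L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniq}]
(i) Here $k>0$ by Theorem~\ref{triples}(ii). Suppose that three sequences have the same value of $W$. The one lying between the other two is neither $\mu$ nor $\nu$, so it is the middle element of a triple. By Proposition~\ref{type} this triple is of neither type, which contradicts Proposition~\ref{dich}.

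\vspace{2mm}
(ii) The graph is extremal by (F1) and Theorem~\ref{main}. Put $c=b-a$ and $n=abc$. A computation gives
$$
C=n\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
N=n\begin{pmatrix}c&bc+1\\ ac-1&c(ab-1)\end{pmatrix},
$$
where $C$ refers to the root. So $k=n(ac-1)>0$. The values $W(\mu)$ and $W(\nu)$ are distinct, and by Lemma~\ref{mono} they are smaller than all the others. By Proposition~\ref{type} it suffices to show that all triples have the same type.

A middle element $\delta$ starts with $(a,a)$ and ends with $(b,b)$. Hence $p_\delta=[0;a:a+\xi]$ and $q_\delta=[b;b+\eta]$ with $\xi,\eta\in[0,1/a]$. Substitution gives
$$
P_\delta=n\psi(\xi),\qquad Q_\delta=\frac n{\psi(\eta)},\qquad\text{where}\quad
\psi(\xi)=\frac{b+\xi}{a^2+1+a\xi}.
$$
The function $\psi$ is decreasing, since $ac>1$. For the generators we have $P_\mu=n/a$ and $Q_\nu=n/\psi(0)$.

\vspace{1mm}
\noindent{\it Case 1: $b\le a^2+1$.} Here $\psi\le\psi(0)\le1$, so $P_\alpha\le n\le Q_\beta$ for every triple. Thus $\rho\le\sigma$, and the triple is of left type by Proposition~\ref{dich}.

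\vspace{1mm}
\noindent{\it Case 2: $b\ge a^2+2$.} On $[0,1/a]$ we have $\psi\ge\psi(1/a)\ge1+1/(a^3+2a)$. Also $z/y>d_\alpha\ge a^2+1$ by~\eqref{z}. Therefore
$$
\frac{P_\gamma}{Q_\beta}>1+\frac2{a^3+2a}\ge1+\frac1{(a^2+1)^2}>1+\frac{y^2}{z^2},
$$
and every triple is of right type.
\end{proof}

\end{document}
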